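\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Losa}{\overline{\mathfrak{M}}}
\newcommand{\Overa}{\overline{\mathfrak{S}}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{hs}}}
\newcommand{\wt}{\widetilde}

\title{Loschmidt echo for deformed Wigner matrices via positivity}
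\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erd\H{o}s, Henheik and Kolupaiev on the
averaged Loschmidt echo of two nearby deformations of a Wigner matrix. The echo
amplitude is the Fourier transform of a positive measure of known mass, so it is
enough to compute that measure in one small box, where it is nearly a Cauchy law.
No contour integration and no information on spectral edges or cusps is needed.
\end{abstract}

\maketitle

{\footnotesize
\noindent\textit{Keywords:} Loschmidt echo, Matrix Dyson equation, eigenvector overlaps.

\noindent\textit{2020 Mathematics Subject Classification:} 60B20, 82C10.\par}

\section{Introduction}

Evolve a quantum state for a time $t$ with a Hamiltonian $H_1$, and then backwards
for the same time with a slightly different Hamiltonian $H_2$. The squared overlap
of the outcome with the initial state is the \emph{Loschmidt echo}
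\cite{Peres,JP}. It is expected to decay quadratically at first, and then
exponentially at the rate given by Fermi's golden rule.

Erd\H{o}s, Henheik and Kolupaiev \cite{EHK} established this picture for
$H_j=D_j+W$, where $W$ is an $N\times N$ Wigner matrix and $D_1,D_2$ are
deterministic. Let $\Losa(t)$ be the echo averaged over a small energy window in
the bulk, and let $\Delta^2=N^{-1}\mathrm{Tr}(D_1-D_2)^2$. Their principal result,
\cite[Theorem~2.4]{EHK}, states that
\begin{equation}\label{eq:intro}
\Losa(t)\approx
\begin{cases}
1-\gamma t^2&\text{for } t\ll1,\\
\ee^{-\Gamma t}&\text{for } 1\ll t\lesssim\Delta^{-2},
\end{cases}
\qquad\text{with}\quad \gamma\sim\Gamma\sim\Delta^2 .
\end{equation}
They obtain the exponential law from a double contour integral, which is evaluated
through five successive approximations in three time regimes. The contours run
along the whole spectrum, so the argument also needs the classification of edges
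and cusps of the density of states. The sign and the size of $\Gamma$ are found by
separate arguments.

We reprove this theorem with the same $\gamma$ and $\Gamma$ and under weaker
hypotheses. (The second model in \cite{EHK}, with a random perturbation, is not
considered here.) Three observations shorten the proof.
\begin{enumerate}
\item The squared overlaps of the eigenvectors of $H_1$ and $H_2$ define a
\emph{positive} measure, whose Fourier transform is the echo amplitude. In a box of
size $\Delta$ this measure is nearly a Cauchy law, and that law already accounts
for almost all of the mass. Hence the rest of the spectrum is negligible, at all
times simultaneously.
\item The formula $2\Re(1-\tr{A^*B})=\hs{A-B}^2$ for unit vectors $A,B$ in the
Hilbert--Schmidt norm identifies $\Gamma$ with a squared distance. This gives its
sign and both bounds at once.
\item The error in \cite[Theorem~2.4~(ii)]{EHK} contains a term of size at least
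$1/t$. Because of this term a two-resolvent law of accuracy $N^{-1/2}$ suffices,
and we prove one from scratch.
\end{enumerate}

The closest earlier work is \cite{EHK} itself. We take from it the approximation
\eqref{eq:m12}, the shift \eqref{eq:shift} and the identity \eqref{eq:Mid}. The
formula in (2) appears there as an inequality, in the proof of Lemma~5.1. All that
we use of these is proved below. Much finer two-resolvent laws are available in
\cite{CEHK}. The link between golden rule decay and a Lorentzian local density of
states is classical in physics, see e.g.\ \cite{JSB}, and overlaps are extracted
from products of two resolvents in \cite{BBP}. The mass comparison in (1) is the
argument behind Scheff\'e's lemma \cite{Scheffe}; a similar device is used for
metastable states in \cite{Hun}. Section~\ref{sec:GL} combines standard techniques
from \cite{GL,KKP,HT}.

\subsection*{Notations}
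We write $\tr{A}=N^{-1}\mathrm{Tr}A$ and $\hs{A}=\tr{A^*A}^{1/2}$, and $\|A\|$ is
the operator norm. The constants in $\lesssim$, $\sim$ and $\OO(\cdot)$ depend only
on the parameters $\kappa$ and $L$ introduced below, except in
Proposition~\ref{prop:GL} and its proof, where they depend only on $p$ and the
moments of $W$. An event has \emph{very high probability} if for every $C$ it fails
with probability at most $N^{-C}$ for large $N$. We write $X\prec Y$ or
$X=\OO_\prec(Y)$ if for every $\xi>0$ the bound $|X|\le N^\xi Y$ has very high
probability. The Cauchy kernel is
\[
K_\eta(x)=\frac1\pi\frac{\eta}{x^2+\eta^2},\qquad
K_\eta*K_{\eta'}=K_{\eta+\eta'},\qquad
\int \ee^{\ii tx}K_\eta(x)\,\dif x=\ee^{-\eta|t|}.
\]
Numbered statements of \cite{EHK} refer to its arXiv version.

\section{Main result}

\begin{assumption}[Wigner matrix]\label{ass:W}
The entries $w_{ab}$, $a\le b$, of $W=W^*\in\C^{N\times N}$ are independent and
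centered, $\E|w_{ab}|^2=1/N$ for $a<b$, and $\E|\sqrt N w_{ab}|^p\le C_p$ for all
$a,b,p$.
\end{assumption}

For $j=1,2$ let $D_j$ be a deterministic traceless Hermitian matrix with
$\|D_j\|\le L$, and put
\[
H_j=D_j+W,\qquad G_j(z)=(H_j-z)^{-1},\qquad D=D_2-D_1,\qquad \Delta=\hs{D}.
\]
For $z\in\C\setminus\R$ the \emph{Matrix Dyson equation}
\begin{equation}\label{eq:MDE}
M_j(z)=\big(D_j-z-m_j(z)\big)^{-1},\qquad m_j(z)=\tr{M_j(z)},\qquad
\Im z\,\Im m_j(z)>0,
\end{equation}
has a unique solution. It is analytic, $M_j(\bar z)=M_j(z)^*$, and $m_j$ extends
continuously to the closed upper half-plane \cite{Biane}. For real $x$ we always
mean the limit from above, and $\rho_j(x)=\pi^{-1}\Im m_j(x)$ is the density of
states. Where $\rho_j(x)>0$, the first two equations in \eqref{eq:MDE} remain
valid. Taking imaginary parts gives $\Im M_j=(\Im z+\Im m_j)M_j^*M_j$, hence
\begin{equation}\label{eq:ward}
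|m_j|^2\le\hs{M_j}^2=\frac{\Im m_j}{\Im z+\Im m_j}\le\frac1{1+|\Im z|},
\qquad \|M_j\|\le\frac1{|\Im z|+|\Im m_j|}.
\end{equation}

Fix $\kappa>0$ and an energy $E_0$ with $\rho:=\rho_1(E_0)\ge\kappa$. For
$\eta_0>0$ and $z_0=E_0+\ii\eta_0$, the \emph{averaged Loschmidt echo} is
\[
\Losa(t)=|\Overa(t)|^2,\qquad
\Overa(t)=\frac{\tr{\ee^{\ii tH_1}\,\Im G_1(z_0)\,\ee^{-\ii tH_2}}}{\Im m_1(z_0)}.
\]
Its two decay parameters are defined as in \cite{EHK}. The first is
\[
\gamma=\tr{(D-\tr{PD})^2P},\qquad P=\Im M_1(z_0)/\Im m_1(z_0).
\]
For the second, define for $z_1,z_2$ near $E_0$ in the closed upper half-plane the
\emph{shift}
\begin{equation}\label{eq:shift}
\ms(z_1,z_2)=\frac{\tr{M_1(z_1)^*(D_1-D_2)M_2(z_2)}}{\beta(z_1,z_2)},\qquad
\beta(z_1,z_2)=\tr{M_1(z_1)^*M_2(z_2)}.
\end{equation}
For small $\Delta$, Lemma~\ref{lem:rate} gives a unique real $E_*$ near $E_0$ that
solves the first equation in
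\begin{equation}\label{eq:Gamma}
E_*=E_0-\Re\ms(E_0,E_*),\qquad \ms_0:=\ms(E_0,E_*),\qquad \Gamma:=2\Im\ms_0 .
\end{equation}
This is the rate of \cite{EHK}, where our $\ms(z_1,z_2)$ is written
$\ms(\bar z_1,z_2)$ and $E_*$ is written $(f^{0,0})^{-1}(E_0)$.

\begin{theorem}[Averaged Loschmidt echo]\label{thm:main}
In the above setting the following holds.
\begin{itemize}
\item[(i)] \textnormal{[Short-time parabolic decay]} We have $\gamma\sim\Delta^2$.
For any fixed $\epsilon>0$, uniformly in $0\le t\le1$ and
$N^{-1+\epsilon}\le\eta_0\le1/\epsilon$,
\begin{equation}\label{eq:short}
\Losa(t)=1-\gamma t^2+\OO(\Delta^2t^3)+\OO_\prec\big((N\eta_0)^{-1}\big).
\end{equation}
\item[(ii)] \textnormal{[Intermediate-time asymptotic decay]} There is
$c=c(\kappa,L)>0$ such that, if $\Delta<c$ and $\eta_0<\Delta/|\log\Delta|$, then
$\Gamma\sim\Delta^2$ and, for all $t\ge1$,
\begin{equation}\label{eq:long}
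\Losa(t)=\ee^{-\Gamma t}+\OO\Big(\frac1t+\mathcal E_0\Big)
+\OO_\prec\Big(\frac{C(t)}N\Big),\qquad
\mathcal E_0:=\Delta|\log\Delta|+\frac{\eta_0|\log\Delta|}{\Delta}.
\end{equation}
One can take $C(t)=t^{83}$ uniformly in $\eta_0\ge N^{-1/80}$, in particular for
every fixed $\eta_0$. For smaller $\eta_0$ one can take $C(t)=t^{83}\eta_0^{-80}$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~2.4]{EHK}. That statement has
$(1+\log t)/t$ in place of $1/t$. It also assumes that $t\lesssim\Delta^{-2}$, that
$M_1,M_2$ are bounded on all of $\C\setminus\R$, and that a neighborhood of $E_0$
lies in the bulk of both densities. No range for $\eta_0$ in terms of $N$ is given
there: $\eta_0$ is treated as fixed, and the constant $C(t)$ produced by the proof
depends on it. Some lower bound is unavoidable, since $\Losa(t)\to0$ as
$\eta_0\to0$ at fixed $N$ unless $E_0$ is an eigenvalue of $H_1$. We have not
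optimized the exponents.
\end{remark}

For part (i) we quote the same two standard results as \cite{EHK}. First,
$\|W\|\le3$ with very high probability \cite{BK}. Second, the single-resolvent
local law in the bulk \cite{EKS,HKR} states that
\begin{equation}\label{eq:LL}
|\tr{(G_1(z_0)-M_1(z_0))B}|\prec\frac{\|B\|}{N\eta_0}
\end{equation}
for deterministic $B$, uniformly in $N^{-1+\epsilon}\le\eta_0\le1/\epsilon$.
Part (ii) uses neither result.

\section{Short-time parabolic decay: Proof of Theorem \ref{thm:main} (i)}

Let $\omega=z_0+m_1(z_0)$. The deterministic Lemma~\ref{lem:reg} below, applied
with $D_2$ replaced by $D_1$, gives $|E_0|\lesssim1$ and
$\Im\omega\ge\min\{\kappa,r\}\gtrsim1$. The eigenvalues of $M_1(z_0)^*M_1(z_0)$ are
$|d-\omega|^{-2}$ with $d\in\sigma(D_1)$, and the ratio of any two of them is at
most $(1+2L/\Im\omega)^2$. Hence $P=M_1^*M_1/\tr{M_1^*M_1}\sim1$ as a quadratic
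form. Since $\tr D=0$ and $|\tr{PD}|\lesssim\Delta$, we get
$\gamma\sim\Delta^2+\tr{PD}^2\sim\Delta^2$. Also
$\Im m_1(z_0)=\Im\omega\,\hs{M_1(z_0)}^2\gtrsim(1+\eta_0)^{-2}$.

Let $\wt P=\Im G_1(z_0)/\Im m_1(z_0)$. Choose orthonormal eigenbases with
$H_1u_a=\lambda_au_a$, $\wt Pu_a=p_au_a$ and $H_2v_b=\mu_bv_b$. Then
\[
\Overa(t)=\int\ee^{-\ii ts}\nu(\dif s),\qquad
\nu=\frac1N\sum_{a,b}p_a|\langle u_a,v_b\rangle|^2\,\delta_{\mu_b-\lambda_a}\ge0 .
\]
As $(H_2-\lambda_a)u_a=Du_a$, for $k=0,1,2$ we have, by \eqref{eq:LL},
\[
\int s^k\nu(\dif s)=\tr{\wt PD^k}=\tr{PD^k}+\OO_\prec\big((N\eta_0)^{-1}\big).
\]
With very high probability $\nu$ is supported in $|s|\le2L+6$, and then its third
absolute moment is bounded by a constant times its second. Taylor's formula and
$\tr{PD^2}\lesssim\Delta^2$ give
\[
\Overa(t)=1-\ii t\tr{PD}-\tfrac12t^2\tr{PD^2}+\OO(\Delta^2t^3)
+\OO_\prec\big((N\eta_0)^{-1}\big).
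\]
Taking the squared modulus proves \eqref{eq:short}, because
$\gamma=\tr{PD^2}-\tr{PD}^2$. \qed

\section{Asymptotic decay: Proof of Theorem \ref{thm:main} (ii)}

From now on $0<\eta\le\eta_0\le\Delta<c$, with $c=c(\kappa,L)$ sufficiently small.
The smoothing scale $\eta$ will be chosen at the end. We study the smoothed density
of squared eigenvector overlaps,
\begin{equation}\label{eq:q}
q(x,y):=\tr{K_\eta(H_1-x)K_\eta(H_2-y)}
=\frac1{2\pi^2}\Re\big\langle\big(G_1(x-\ii\eta)-G_1(x+\ii\eta)\big)
G_2(y+\ii\eta)\big\rangle .
\end{equation}
It is nonnegative, being the trace of a product of two positive matrices. We
replace $q$ by a deterministic function in Step (i), compute that function near
$E_0$ in Step (ii), and conclude by positivity in Step (iii).

\subsection{Step (i): Global law}
For $z_1,z_2\in\C\setminus\R$ put
\begin{equation}\label{eq:m12}
\mm(z_1,z_2)=\frac{\tr{M_1(z_1)M_2(z_2)}}{1-\tr{M_1(z_1)M_2(z_2)}} .
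\end{equation}
The denominator does not vanish, by \eqref{eq:ward}. The following estimate is
proved in Section~\ref{sec:GL}.

\begin{proposition}[Global law]\label{prop:GL}
Let $0<\eta\le1$ and $|\Im z_1|,|\Im z_2|\ge\eta$. For every fixed $p\ge1$,
\[
\big\|\tr{G_1(z_1)}-m_1(z_1)\big\|_{L^p}
+\big\|\tr{G_1(z_1)G_2(z_2)}-\mm(z_1,z_2)\big\|_{L^p}\lesssim\eta^{-10}N^{-1/2}.
\]
\end{proposition}

The deterministic counterpart of \eqref{eq:q} is therefore
\[
\widehat q(x,y)=\frac1{2\pi^2}\Re\big[\mm(x-\ii\eta,y+\ii\eta)
-\mm(x+\ii\eta,y+\ii\eta)\big].
\]

\subsection{Step (ii): The rate and the Cauchy profile}\label{sec:det}
The next three lemmas are proved in Section~\ref{sec:detproof}. They only involve
the half-disc $U=\{z:\Im z\ge0,\ |z-E_0|\le r\}$, for a sufficiently small
$r=r(\kappa,L)>0$.

\begin{lemma}[Regularity]\label{lem:reg}
We have $|E_0|\le L+2$. If $\Delta\le r$, then for $z,z'\in U$ and $i,j\in\{1,2\}$,
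\begin{gather*}
\Im m_j(z)\ge\kappa,\qquad \|M_j(z)\|+\|M_j(z)^{-1}\|\lesssim1,\qquad
|1-\tr{M_i(z)M_j(z')}|\gtrsim1,\\
|m_i(z)-m_j(z')|\le\hs{M_i(z)-M_j(z')}\lesssim\hs{D_i-D_j}+|z-z'| .
\end{gather*}
\end{lemma}

\begin{lemma}[Shift and rate]\label{lem:rate}
On $U\times U$ the shift is well defined, and both its size and its Lipschitz
constant are $\OO(\Delta)$. The equation for $E_*$ in \eqref{eq:Gamma} has a unique
solution in $U\cap\R$. It satisfies $|E_*-E_0|\lesssim\Delta$, and
\begin{equation}\label{eq:golden}
\Gamma=2\pi\rho\,\hs{M_1(E_0)-M_2(E_*)}^2\,(1+\OO(\Delta))\sim\Delta^2 .
\end{equation}
\end{lemma}

We compare $\widehat q$ with the Cauchy profile
\[
q_0(x,y)=\rho K_\sigma(u),\qquad u:=x-y-\Re\ms_0,\qquad \sigma:=\Gamma/2+2\eta .
\]

\begin{lemma}[Cauchy profile]\label{lem:profile}
There is $c_0=c_0(\kappa,L)\in(0,1]$ such that, for $|x-E_0|\le c_0\Delta$,
\[
\int_{|u|\le\Delta}|\widehat q(x,y)-q_0(x,y)|\,\dif y
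\lesssim\Delta|\log\Delta|+\frac{|x-E_0|}{\Delta}.
\]
\end{lemma}

\subsection{Step (iii): Positivity and Fourier transform}
Let $F(x)=K_{\eta_0}(x-E_0)$, and consider the two nonnegative functions and the box
\[
g=F(x)q(x,y),\qquad g_0=F(x)q_0(x,y),\qquad
\mathcal B=\{(x,y):|x-E_0|\le c_0\Delta,\ |u|\le\Delta\}.
\]
All randomness is collected in
\[
Z:=\big|\tr{G_1(z_0+\ii\eta)}-m_1(z_0+\ii\eta)\big|
+\iint_{\mathcal B}F\,|q-\widehat q\,| .
\]
Since $\iint_{\mathcal B}F\le2\Delta$, Proposition~\ref{prop:GL} and the
inequalities of Minkowski and Markov give $Z\prec\eta^{-10}N^{-1/2}$.

\begin{proposition}\label{prop:TV}
We have $\iint_{\R^2}|g-g_0|\lesssim\mathcal E_0+Z$.
\end{proposition}

\begin{proof}
We use $|g-g_0|=(g-g_0)+2(g_0-g)_+$. Since $g\ge0$, we have $(g_0-g)_+\le g_0$, so
\begin{equation}\label{eq:scheffe}
\iint|g-g_0|\le\Big|\iint g-\iint g_0\Big|+2\iint_{\mathcal B^c}g_0
+2\iint_{\mathcal B}|g-g_0| .
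\end{equation}
The total masses are $\iint g_0=\rho$ and, by Lemma~\ref{lem:reg},
\[
\iint g=\tr{K_{\eta_0+\eta}(H_1-E_0)}=\pi^{-1}\Im\tr{G_1(z_0+\ii\eta)}
=\rho+\OO(\eta_0+Z).
\]
The tails of the Cauchy kernels give
$\iint_{\mathcal B^c}g_0\lesssim(\eta_0+\sigma)/\Delta\lesssim\eta_0/\Delta+\Delta$.
Finally, by Lemma~\ref{lem:profile},
\[
\iint_{\mathcal B}|g-g_0|\lesssim Z+\Delta|\log\Delta|
+\int_{|v|\le\Delta}\frac{|v|}{\Delta}K_{\eta_0}(v)\,\dif v
=Z+\Delta|\log\Delta|+\frac{\eta_0}{\pi\Delta}\log\Big(1+\frac{\Delta^2}{\eta_0^2}\Big).
\]
If $\eta_0\ge\Delta^2$, the last term is $\OO(\eta_0|\log\Delta|/\Delta)$. It is
increasing in $\eta_0$ on $(0,\Delta^2]$, so there it is $\OO(\Delta|\log\Delta|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
For $t\ge0$ and $f(x)=\ee^{\ii tx}F(x)$ we have
\[
\iint\ee^{\ii t(x-y)}g_0=\rho\,\ee^{\ii t\ms_0-2\eta t},\qquad
\iint\ee^{\ii t(x-y)}g=\ee^{-\eta t}\tr{(K_\eta*f)(H_1)\,\ee^{-\ii tH_2}} .
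\]
By Proposition~\ref{prop:TV}, these two numbers differ by $\OO(\mathcal E_0+Z)$.
To remove the smoothing, write
$f(x)=(2\pi)^{-1}\int\ee^{\ii(t+s)x}\ee^{-\ii sE_0-\eta_0|s|}\dif s$. Passing from
$f$ to $\ee^{-\eta t}K_\eta*f$ multiplies the integrand by
$\ee^{-\eta t-\eta|t+s|}$, so
\[
\|\ee^{-\eta t}K_\eta*f-f\|_\infty\le\int\eta(2t+|s|)\,\ee^{-\eta_0|s|}\dif s
\lesssim\frac{\eta t}{\eta_0}+\frac{\eta}{\eta_0^2}.
\]
Now $\tr{f(H_1)\ee^{-\ii tH_2}}=\pi^{-1}\Im m_1(z_0)\,\Overa(t)$, and
$\pi^{-1}\Im m_1(z_0)=\rho+\OO(\eta_0)$ is of order one. Therefore
\begin{equation}\label{eq:amp}
|\Overa(t)-\ee^{\ii t\ms_0}|\lesssim\mathcal E_0+\frac{\eta t}{\eta_0}
+\frac{\eta}{\eta_0^2}+Z\qquad\text{for all }t\ge0 .
\end{equation}
For $t\ge1$ choose $\eta=(\eta_0/t)^2$. The two middle terms are then at most $1/t$
each. Since $|\ee^{\ii t\ms_0}|^2=\ee^{-\Gamma t}\le1$ and
$\mathcal E_0\lesssim1$, we obtain
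\[
|\Losa(t)-\ee^{-\Gamma t}|\lesssim\mathcal E_0+\frac1t+Z+Z^2
\lesssim\mathcal E_0+\frac1t+t^3Z^4 ,
\]
where the last step follows by distinguishing $Z\le1/t$ from $Z>1/t$. Finally,
$Z\prec(t/\eta_0)^{20}N^{-1/2}$ gives $t^3Z^4\prec t^{83}\eta_0^{-80}N^{-2}$. This
proves \eqref{eq:long} with both choices of $C(t)$.
\end{proof}

\section{Rate and profile: Proofs for Section \ref{sec:det}}\label{sec:detproof}

We use two algebraic identities. If $A=(D_i-z-\tr A)^{-1}$ and
$B=(D_j-z'-\tr B)^{-1}$, then
\begin{equation}\label{eq:res}
A-B=A\big(D_j-D_i+z-z'+\tr{A-B}\big)B .
\end{equation}
Moreover, for any matrices $A,B$,
\begin{equation}\label{eq:polar}
2\Re(1-\tr{AB})=\hs{A^*-B}^2+(1-\hs A^2)+(1-\hs B^2).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
By \eqref{eq:ward} we have $\|M_1(E_0)\|\ge\hs{M_1(E_0)}=1$. So $E_0+m_1(E_0)$ is
within distance one of $\sigma(D_1)$, and $|E_0|\le L+2$.

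Let $A=M_i(z)$ and $B=M_j(z')$ with $\Im z,\Im z'\ge0$, and suppose that
$\Im\tr A\ge\kappa$. Then $\|A\|\le1/\kappa$ and $\hs A,\hs B\le1$, so
\eqref{eq:polar} yields
\begin{equation}\label{eq:stab}
2|1-\tr{AB}|\ge|\tr{A^*-B}|^2\ge(\Im\tr A+\Im\tr B)^2\ge\kappa^2 .
\end{equation}
Taking the trace of \eqref{eq:res}, we find
\begin{equation}\label{eq:lip}
|\tr{A-B}|=\frac{|\tr{A(D_j-D_i+z-z')B}|}{|1-\tr{AB}|}
\le2\kappa^{-3}\big(\hs{D_i-D_j}+|z-z'|\big).
\end{equation}
Apply this with $A=M_1(E_0)$, for which $\Im\tr A\ge\pi\kappa$, and with
$z'\in U\setminus\R$. For small $r$ we get $\Im m_j(z')\ge\kappa$, and by continuity
this holds on all of $U$. Hence $\|M_j\|\le1/\kappa$ on $U$, and
$\|M_j^{-1}\|\lesssim1$ by \eqref{eq:MDE}. Now \eqref{eq:stab} and \eqref{eq:lip}
hold for all $z,z'\in U$. Inserting \eqref{eq:lip} into \eqref{eq:res} gives the
bound on $\hs{A-B}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rate}]
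Since $\hs{M_1(E_0)}=1$, Lemma~\ref{lem:reg} gives
\[
\beta(z_1,z_2)=1+\OO(\Delta+|z_1-E_0|+|z_2-E_0|),
\]
so $|\beta|\ge1/2$ on $U\times U$ for small $r$ and $c$. By the same lemma and the
Cauchy--Schwarz inequality, $\beta$ has Lipschitz constant $\OO(1)$, while the
numerator of $\ms$ has size and Lipschitz constant $\OO(\Delta)$. This proves the
claims on $\ms$. Thus $y\mapsto E_0-\Re\ms(E_0,y)$ is a contraction of $U\cap\R$,
and its fixed point $E_*$ satisfies $|E_*-E_0|\lesssim\Delta$.

The trace of \eqref{eq:res} with $A=M_1(z_1)^*$ and $B=M_2(z_2)$ reads
\begin{equation}\label{eq:Mid}
\big(\overline{m_1(z_1)}-m_2(z_2)\big)(1-\beta)
=\beta\,\big(\bar z_1-z_2-\ms(z_1,z_2)\big).
\end{equation}
If $|z_1-E_0|+|z_2-E_0|\lesssim\Delta$, then by Lemma~\ref{lem:reg}
\begin{equation}\label{eq:num}
\overline{m_1(z_1)}-m_2(z_2)=-2\pi\ii\rho+\OO(\Delta).
\end{equation}
At $(z_1,z_2)=(E_0,E_*)$, the last factor in \eqref{eq:Mid} equals $-\ii\Gamma/2$
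and $\beta=1+\OO(\Delta)$. Hence
\[
1-\beta(E_0,E_*)=\frac{\Gamma}{4\pi\rho}\,(1+\OO(\Delta)).
\]
Take real parts. The number $\Gamma$ is real, and $M_1(E_0)$ and $M_2(E_*)$ both
have Hilbert--Schmidt norm one. So \eqref{eq:polar} gives the equality in
\eqref{eq:golden}. As these two matrices and their inverses are bounded,
\[
\Delta\gtrsim\hs{M_1(E_0)-M_2(E_*)}\gtrsim\hs{M_2(E_*)^{-1}-M_1(E_0)^{-1}}\ge\Delta .
\]
The last step holds because the difference of the inverses is the traceless matrix
$D$ plus a multiple of the identity. Since $\kappa\le\rho\le1/\pi$, we conclude
that $\Gamma\sim\Delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
Let $|u|\le\Delta$, and put $z_1=x+\ii\eta$, $z_2=y+\ii\eta$ and $v=|x-E_0|$. By
\eqref{eq:Gamma} we have $y-E_*=(x-E_0)-u$, so $z_1$ and $z_2$ are within
$\OO(\Delta)$ of $E_0$. Set
\[
\zeta:=\bar z_1-z_2-\ms_0=u-\ii\sigma,\qquad\text{so that}\qquad
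\Delta^2\lesssim\sigma\le|\zeta|\lesssim\Delta .
\]
By Lemma~\ref{lem:rate},
\[
|\ms(z_1,z_2)-\ms_0|\lesssim\Delta(v+|u|+\eta)\lesssim\Delta v+\Delta|\zeta| .
\]
Since $v\le c_0\Delta$, the left side is at most $|\zeta|/2$ when $c_0$ and $c$ are
small. Now \eqref{eq:Mid} and \eqref{eq:num} give
\[
\mm(\bar z_1,z_2)=\frac{-2\pi\ii\rho+\OO(\Delta)}{\zeta-(\ms(z_1,z_2)-\ms_0)}
=\frac{-2\pi\ii\rho}{\zeta}
+\OO\Big(\frac{\Delta}{|\zeta|}+\frac{\Delta v}{|\zeta|^2}\Big).
\]
The real part of the leading term is $2\pi^2q_0(x,y)$. The other term in
$\widehat q$ satisfies $|\mm(z_1,z_2)|\lesssim1\lesssim\Delta/|\zeta|$ by
Lemma~\ref{lem:reg}. It remains to integrate the error, using
\[
\int_{|u|\le\Delta}\frac{\dif u}{|\zeta|}\lesssim|\log\Delta|,\qquad
\int_\R\frac{\dif u}{|\zeta|^2}=\frac\pi\sigma\lesssim\Delta^{-2}. \qedhere
\]
\end{proof}

\section{Global law: Proof of Proposition \ref{prop:GL}}\label{sec:GL}

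Write $G_j=G_j(z_j)$, $M_j=M_j(z_j)$ and $\delta=N^{-1/2}$. We use
$\|G_j\|,\|M_j\|\le1/\eta$ throughout.

\smallskip\noindent\underline{Concentration.}
We follow \cite{GL}. The $N$ vectors $(w_{ab})_{a\le b}$, indexed by $b$, are
independent. Changing one of them changes $G_j$ by a matrix of rank at most two and
$G_1G_2$ by one of rank at most four. So it changes $\tr{G_j}$ by at most
$4/(N\eta)$ and $\tr{G_1G_2}$ by at most $8/(N\eta^2)$. McDiarmid's inequality
\cite{McD} says that a function of $N$ independent variables with differences
bounded by $d$ deviates from its mean by $\OO(d\sqrt N)$ in $L^p$. Hence, with
$g_j:=\E\tr{G_j}$,
\begin{equation}\label{eq:conc}
\|\tr{G_j}-g_j\|_{L^p}\lesssim\delta\eta^{-1},\qquad
\|\tr{G_1G_2}-\E\tr{G_1G_2}\|_{L^p}\lesssim\delta\eta^{-2}.
\end{equation}
It remains to compute the expectations.

\smallskip\noindent\underline{Integration by parts.}
This is the first order of the expansion in \cite{KKP}. Let $R(W)$ be a smooth
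matrix-valued function with $\|R''(W)[X,Y]\|\le\Lambda\|X\|\|Y\|$, and let $V$ be an
independent copy of $W$. We claim that
\begin{equation}\label{eq:ibp}
\E\tr{WR(W)}=\E\tr{V\,R'(W)[V]}+\OO(\delta\Lambda).
\end{equation}
Write $W=\sum_{a\le b}W^{ab}$, where $W^{ab}$ retains the entries $(a,b)$ and
$(b,a)$, and note that $|\tr{W^{ab}X}|\le2|w_{ab}|\|X\|/N$. Expand $R$ to first
order around $W_0=W-W^{ab}$, which is independent of $W^{ab}$. This gives
\[
\E\tr{W^{ab}R(W)}=\E\tr{V^{ab}R'(W_0)[V^{ab}]}+\OO(\Lambda N^{-5/2}).
\]
Replacing $W_0$ by $W$ costs another $\OO(\Lambda N^{-5/2})$, and summing over
$a\le b$ proves \eqref{eq:ibp}. Next, for deterministic $X,Y$,
\[
\E\tr{VXVY}=\tr X\tr Y+\OO(\|X\|\|Y\|/N).
\]
Indeed, the error consists of $\OO(N^{-2})\sum_a|X_{aa}Y_{aa}|$ and
$N^{-1}\sum_{a\ne b}\E[w_{ab}^2]X_{ba}Y_{ba}$, and the Cauchy--Schwarz inequality
bounds both. We apply these formulas to $R=G_jA$ and $R=G_1G_2A$ for a
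deterministic $A$, using $G_j'(W)[V]=-G_jVG_j$. Together with \eqref{eq:conc}, they
give
\begin{align}
\E\tr{A(W+g_j)G_j}&=\OO(\delta\eta^{-3}\|A\|),\label{eq:one}\\
\E\tr{A(W+g_1)G_1G_2}&=-\E\tr{G_1G_2}\,\E\tr{AG_2}+\OO(\delta\eta^{-4}\|A\|).
\label{eq:two}
\end{align}

\smallskip\noindent\underline{One resolvent.}
Let $\wt M_j=(D_j-z_j-g_j)^{-1}$. As $\Im g_j$ has the sign of $\Im z_j$, we have
$\|\wt M_j\|\le1/\eta$. From
\begin{equation}\label{eq:exp}
G_j=\wt M_j-\wt M_j(W+g_j)G_j
\end{equation}
and \eqref{eq:one} we get
\begin{equation}\label{eq:EG}
\E\tr{AG_j}=\tr{A\wt M_j}+\OO(\delta\eta^{-4}\|A\|).
\end{equation}
In particular $e_j:=g_j-\tr{\wt M_j}=\OO(\delta\eta^{-4})$. As in \cite{HT}, we
absorb this error into the spectral parameter. If $|e_j|\le\eta/2$, then $\wt M_j$
solves \eqref{eq:MDE} at $z_j+e_j$, so $\wt M_j=M_j(z_j+e_j)$. Cauchy's estimate
then gives $\|\wt M_j-M_j\|\lesssim|e_j|\eta^{-2}$. If $|e_j|>\eta/2$, the same
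bound is trivial. Thus
\begin{equation}\label{eq:MM}
\|\wt M_j-M_j\|+|g_j-m_j(z_j)|\lesssim\delta\eta^{-6}.
\end{equation}

\smallskip\noindent\underline{Two resolvents.}
Let $T=\E\tr{G_1G_2}$, so that $|T|\le\eta^{-2}$. Multiply \eqref{eq:exp} for $j=1$
by $G_2$, and use \eqref{eq:two} with $A=\wt M_1$, followed by \eqref{eq:EG} and
\eqref{eq:MM}:
\[
T=(1+T)\,\E\tr{\wt M_1G_2}+\OO(\delta\eta^{-5})
=(1+T)\tr{M_1M_2}+\OO(\delta\eta^{-9}).
\]
By \eqref{eq:ward}, $|\tr{M_1M_2}|\le(1+\eta)^{-1}\le1-\eta/2$. Hence
$T=\mm(z_1,z_2)+\OO(\delta\eta^{-10})$. Together with \eqref{eq:conc} and
\eqref{eq:MM}, this proves the proposition. \qed

\end{document}
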